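\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newcommand{\des}{{\rm des}}
\newcommand{\Pyr}{{\rm Pyr}}
\newcommand{\eE}{{\mathcal E}}
\newcommand{\lL}{{\mathcal L}}
\newcommand{\oO}{{\mathcal O}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\fS}{{\mathfrak S}}

\begin{document}
\title[Descent enumeration and unimodal polynomials]
{Descent enumeration, posets without long chains and unimodal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $h$-polynomial of a finite distributive lattice enumerates the linear
extensions of a poset by their number of descents. This polynomial need not
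have only real roots, but it is conjectured to be unimodal. The conjecture is
proved for every poset with $n$ elements and no chain of more than
$\varepsilon n$ elements, where $\varepsilon>0$ is an absolute constant. A local
limit theorem for the number of descents is obtained for posets of sublinear
height. As an application, there is an absolute constant $m_0$ such that the
$m$th power of every finite distributive lattice has a unimodal $h$-polynomial
for all $m \ge m_0$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $P$ be a naturally labeled poset on the ground set $[n] := \{1,2,\dots,n\}$
and let $\eE(P)$ be the set of its linear extensions, viewed as permutations
$w = w_1 w_2 \cdots w_n$ of $[n]$. The $P$-Eulerian polynomial is
\[ h_P(x) \ = \ \sum_{k \ge 0} h_k x^k \ := \sum_{w \in \eE(P)} x^{\des(w)}, \]
where $\des(w)$ is the number of indices $i$ with $w_i > w_{i+1}$. It is the
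$h$-polynomial of the order complex of the distributive lattice $J(P)$ of order
ideals of $P$, as well as the $h^\ast$-polynomial of the order polytope of $P$.
This paper concerns the unimodality form of the Neggers--Stanley conjecture
\cite{Ne78, Bre89, RW05}.

\begin{conjecture} \label{conj:main}
The polynomial $h_P(x)$ is unimodal for every finite poset $P$.
\end{conjecture}

Neggers~\cite{Ne78} predicted that $h_P(x)$ has only real roots. This was
disproved by Stembridge~\cite{Ste07}, following counterexamples of
Br\"and\'en~\cite{Bra04a} for other labelings. Unimodality, and the log-concavity
conjectured by Brenti~\cite{Bre89}, have remained open.
Conjecture~\ref{conj:main} was proved for graded posets by Reiner and
Welker~\cite{RW05}, and in a different way by Br\"and\'en~\cite{Bra04b}, and for
posets of width two by Alexandersson and Jal~\cite{AJ24}. Real-rootedness is known
for disjoint unions of chains~\cite{Si84}, series-parallel posets~\cite{Wa92},
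generalized snake posets~\cite{BJ26} and crowns~\cite{CF26}, among others. For
arbitrary posets, the coefficients $h_k$ are known to decrease for
$k \ge \lfloor (n+1)/2 \rfloor$ \cite{Ath04}.

The classes just listed are all defined by structural conditions. Our first main
result requires only a bound on the \emph{height} of $P$, meaning the largest
number of elements of a chain, and the bound is linear in $n$.

\begin{theorem} \label{thm:mainA}
There exists an absolute constant $\varepsilon > 0$ such that $h_P(x)$ is
unimodal for every poset $P$ with $n$ elements and height at most
$\varepsilon n$.
\end{theorem}

Thus, a counterexample to Conjecture~\ref{conj:main} must have a fixed positive
proportion of its elements on a single chain. We do not prove the conjecture for
such posets, and we do not compute a value of $\varepsilon$. Our second main
result describes the largest coefficients. We write $e(P) = |\eE(P)|$ and denote
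the standard normal density by $\varphi$.

\begin{theorem} \label{thm:mainB}
Let $P$ run through a sequence of posets with $n \to \infty$ elements and height
$o(n)$. Let $\mu$ be the average number of descents of the elements of $\eE(P)$
and set $\sigma = \sqrt{n/12}$.
\begin{itemize}
\item[(a)]
We have $\sigma h_k / e(P) = \varphi((k-\mu)/\sigma) + o(1)$, uniformly in $k$.
\item[(b)]
For every fixed $K$ and all large $n$, we have $h_k^2 > h_{k-1} h_{k+1}$
whenever $|k - \mu| \le K \sigma$.
\end{itemize}
\end{theorem}

The starting point is the method of Athanasiadis and
Kalampogia-Evangelinou~\cite{AK23}. They express the $h$-polynomial of a lattice
as a descent enumerator of words, refine it by the last letter and deduce
real-rootedness from an interlacing recurrence. In view of~\cite{Ste07}, this
cannot succeed for $J(P)$ as a whole. We apply it instead to the Boolean
intervals of $J(P)$ through which a maximal chain passes. The result is an
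expression of $h_P(x)$ as a sum of real-rooted polynomials. The summands need not
interlace. The main task is to show that their modes are concentrated enough for
the sum to be unimodal.

Decompositions into real-rooted descent polynomials have been used to prove
unimodality before. This was done by Br\"and\'en~\cite{Bra04b} for graded posets,
where all summands have the same center of symmetry, and recently for
hypersimplices~\cite{Hyp26}. Here no symmetry is available and we use convexity
instead, in the tradition of Stanley~\cite{Sta81} and of Kahn and
Saks~\cite{KS84}.

The paper is organized as follows. Section~\ref{sec:pre} collects background.
Section~\ref{sec:few} shows that the coefficients of $h_P(x)$ increase until $k$
is close to $n/2$. Section~\ref{sec:contacts} uses Pr\'ekopa's theorem to bound
the fluctuations of the number of descents. Section~\ref{sec:summands} introduces
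the decomposition and proves both theorems. Section~\ref{sec:appl} contains
applications and open questions.

\section{Preliminaries}
\label{sec:pre}

This section fixes notation and states the known results which will be used.
Undefined terminology can be found in~\cite{StaEC1}.

\subsection{Linear extensions}

We denote the order relation of $P$ by $\prec$ and its height by $r$. Let
$\rho(p) \in [r]$ be the largest number of elements of a chain with maximum $p$.
The polynomial $h_P(x)$ does not depend on the natural labeling, so we assume
throughout that
\begin{equation} \label{eq:label}
\rho(p) < \rho(q) \ \Rightarrow \ p < q .
\end{equation}
Probabilities and expectations refer to a uniformly random $w \in \eE(P)$. We set
$X = \des(w)$, $\mu = \EE X$ and $\sigma^2 = n/12$. When we say that $P$ has
\emph{sublinear height}, we mean that it runs through a sequence of posets with
$r = o(n)$. The phrase `for large $n$' then means for all but finitely many terms
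of the sequence.

The following observation is immediate from the definition of a linear extension.

\begin{lemma} \label{lem:blocks}
Partition the set of positions $[n]$ into intervals and condition on the set of
letters which $w$ has in each interval. Then, the subwords of $w$ on these
intervals are independent, and each is a uniformly random linear extension of the
subposet induced on its letters.
\end{lemma}

For $L \ge 3$, the \emph{$L$-windows} are the intervals of positions
$\{iL+1,\dots,(i+1)L-1\}$, for $1 \le i < \lfloor n/L \rfloor$. The letters
$w_{iL}$ and $w_{(i+1)L}$, which lie in no window, are the \emph{neighbors} of
this window.

\subsection{Order polynomials and order polytopes}

Let $\Omega_P(t)$ be the number of order-preserving maps $P \to [t]$. We have
\cite[Section~3.15]{StaEC1}
\begin{equation} \label{eq:omega}
\sum_{t \ge 1} \Omega_P(t) x^{t-1} \ = \ \frac{h_P(x)}{(1-x)^{n+1}} .
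\end{equation}
The order polytope $\oO(P)$ consists of the order-preserving maps $P \to [0,1]$.
It has volume $e(P)/n!$ and $h^\ast$-polynomial $h_P(x)$, and the hyperplanes
$y_p = y_q$ cut out a regular unimodular triangulation of it; see~\cite{Sta86}.
The next statement therefore applies to $h_P(x)$.

\begin{theorem} {\rm (\cite[Theorem~1.3]{Ath04})} \label{thm:right}
If an $n$-dimensional lattice polytope has a regular unimodular triangulation,
then $h^\ast_k \ge h^\ast_{k+1}$ for all $k \ge \lfloor (n+1)/2 \rfloor$.
\end{theorem}

We will also need a rough comparison with the Eulerian polynomial $A_n(x)$, which
is $h_P(x)$ for an antichain. Let $\Lambda(s) = \log((e^s-1)/s)$. This is the
cumulant generating function of the uniform distribution on $[0,1]$, so
$\Lambda'$ is an increasing bijection from $(-\infty,0)$ to $(0,1/2)$.

\begin{lemma} \label{lem:rough}
We have $0 \le (n-1)/2 - \mu \le r$. If $P$ has sublinear height, then
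$\frac{1}{n} \log \EE e^{sX} \to \Lambda(s)$ for every $s < 0$.
\end{lemma}

\begin{proof}
We claim that
\[ \frac{e(P)}{n!} \, t^n \ \le \ \Omega_P(t) \ \le \ \frac{e(P)}{n!} \, (t+r)^n . \]
The first inequality is \cite[Theorem~1.4]{CPP23}. For the second, associate to an
order-preserving map $f: P \to [t]$ the open unit cube defined by
$f(p)+\rho(p)-1 < y_p < f(p)+\rho(p)$. These cubes are disjoint and lie in
$(t+r) \oO(P)$. Equation~(\ref{eq:omega}) now gives
\[ \frac{A_n(x)}{n!} \ \le \ \frac{h_P(x)}{e(P)} \ \le \ x^{-r} \frac{A_n(x)}{n!} \]
for $0 < x < 1$. Comparing derivatives at $x=1$ proves the first statement. The
second follows because $A_n(x)/n!$ is the probability generating function of the
integer part of a sum of $n$ independent uniform variables on
$[0,1]$~\cite{Ta73}.
\end{proof}

\subsection{Real-rooted polynomials}

Let $A_{m,j}(x)$ be the descent enumerator of the permutations in $\fS_m$ with
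last letter $j$. These polynomials satisfy
\[ A_{m+1,j}(x) \ = \ \sum_{i<j} A_{m,i}(x) \, + \, x \sum_{i \ge j} A_{m,i}(x) . \]
It follows by induction that $(A_{m,m}(x),\dots,A_{m,1}(x))$ is an interlacing
sequence of real-rooted polynomials; see the proof of
\cite[Proposition~3.1]{AK23}, with $q=1$. We need to fix the first letter as well.

\begin{lemma} \label{lem:ends}
Let $S$ be a finite set of integers and $a, b \notin S$ be distinct integers.
Then $\sum_\pi x^{\des(a \pi b)}$ is real-rooted, where $\pi$ ranges over all
orderings of $S$.
\end{lemma}

\begin{proof}
We may assume that $S \cup \{a,b\} = [m+1]$. The number of cyclic descents of
$a \pi b$ is $\des(a \pi b) + 1$ if $a<b$, and $\des(a \pi b)$ otherwise. It does
not change when 1 is added modulo $m+1$ to every letter, since this only turns the
largest letter into the smallest. Up to a power of $x$, we may thus assume that
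$a=1$. The sum is then equal to $A_{m,b-1}(x)$.
\end{proof}

Let $Z$ be a random variable taking finitely many nonnegative integer values, with
$p_k = \Pr(Z=k)$. Its \emph{tilt} by $s \in \RR$ is the distribution with
probabilities $p_k e^{sk} / \EE e^{sZ}$. The mean $m(s)$ and the variance $v(s)$
of the tilt are the first two derivatives of $\log \EE e^{sZ}$. If
$\sum_k p_k x^k$ is real-rooted, then $Z$ is distributed as a sum of independent
Bernoulli variables; see~\cite{Pi97} for a survey.

\begin{lemma} \label{lem:bern}
Suppose that $\sum_k p_k x^k$ is real-rooted and let $m = m(0)$ and $v = v(0) > 0$.
\begin{itemize}
\item[(a)]
We have $p_{k-1} \le p_k$ for $k \le m$ and $p_k \ge p_{k+1}$ for $k \ge m$.
\item[(b)]
We have $e^{-|s|} v \le v(s) \le e^{|s|} v$. In particular,
$\log \EE e^{sZ} \ge sm + e^{-|s|} v s^2/2$.
\item[(c)]
We have $|\EE e^{i \theta Z}| \le \exp(-2v\theta^2/\pi^2)$ for $|\theta| \le \pi$,
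and $|p_{k+1} - p_k| \le 1/v$ for all $k$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is Darroch's theorem~\cite{Da64}. For a Bernoulli variable, the
logarithmic derivative of $v(s)$ is $1 - 2m(s) \in [-1,1]$, which gives (b). The
first inequality in (c) follows from
$|1-p+pe^{i\theta}|^2 = 1 - 4p(1-p) \sin^2(\theta/2)$. By Fourier inversion,
\[ |p_{k+1} - p_k| \ \le \ \frac{1}{2\pi} \int_\RR |\theta| \,
   e^{-2v\theta^2/\pi^2} d\theta \ = \ \frac{\pi}{4v} . \qedhere \]
\end{proof}

Tilting preserves real-rootedness, so the lemma applies to the tilts of $Z$ as
well.

\section{Linear extensions with few descents}
\label{sec:few}

This section shows that, for posets of sublinear height, $h_k$ increases up to any
fixed fraction of $n$ smaller than one half. We begin with an inequality valid for
all posets.

\begin{proposition} \label{prop:inject}
For every poset $P$ and every $k \ge 0$,
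\[ 2(k+1) \, h_{k+1} \ \ge \ (n-r-5k-3) \, h_k . \]
In particular, $h_k \le h_{k+1}$ for $k \le (n-r-5)/7$.
\end{proposition}

The proof uses two operations, each of which creates a descent at a prescribed
position $j$ and increases the number of descents by one. Call
$j \in \{2,\dots,n-2\}$ \emph{central} for $w$ if
$w_{j-1} < w_j < w_{j+1} < w_{j+2}$.

The \emph{swap} at $j$ is defined when $j$ is central and $w_j, w_{j+1}$ are
incomparable in $P$. It interchanges these two letters. For fixed $j$, it is
clearly injective.

To define the \emph{slide} at a central position $j$, call a letter to the right
of position $j$ \emph{low} if it is smaller than $w_j$, and \emph{high} otherwise.
Let $u_1, u_2,\dots,u_m$ be the low letters, from left to right. For
$i \in [m-1]$ we set
\[ d_i \ = \ \begin{cases}
  -1, & \text{if $u_i, u_{i+1}$ are not adjacent in $w$}, \\
  1, & \text{if they are adjacent and $u_i < u_{i+1}$}, \\
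  0, & \text{otherwise}, \end{cases} \]
and $S_i = d_1 + \cdots + d_i$, with $S_0 = 0$. The slide is defined when some
$S_i$ is positive. Let $b$ be the first index at which $S_i$ attains its maximum,
so that $d_b = 1$. We factor
\[ w_{j+1} \cdots w_n \ = \ H_1 U_1 \cdots H_{t-1} U_{t-1} H_t \, U' U'' R , \]
where the $H_i$ are maximal nonempty factors of high letters, the $U_i$ and
$U'U''$ are maximal nonempty factors of low letters, and $U'$ ends with $u_b$. The
slide replaces this suffix by
\[ U_1 H_1 \cdots U_{t-1} H_{t-1} U' H_t \, U'' R . \]
For example, if $w_j \cdots w_n = 5\,67\,1\,8\,234\,9$, then
$(d_1,d_2,d_3) = (-1,1,1)$ and the result is $5\,1\,67\,23\,8\,4\,9$. The rule
which selects $b$ is the bracketing rule of Greene and Kleitman~\cite{GK76}.

\begin{lemma} \label{lem:slide}
The slide at $j$ produces a linear extension $w'$ with $\des(w') = \des(w)+1$ and
$w'_j > w'_{j+1}$. For fixed $j$, it is injective.
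\end{lemma}

\begin{proof}
The slide only moves letters to the left past larger letters. Since the labeling
is natural, $w' \in \eE(P)$. In both $w$ and $w'$, each of $H_1,\dots,H_t$ is
preceded by a smaller letter and followed by a smaller letter. The ascent between
$U'$ and $U''$ disappears and a descent appears at position $j$. The other
adjacent pairs are unchanged, so exactly one descent is gained.

The words $w$ and $w'$ have the same sequence of low letters and the same numbers
$d_i$, except that $d_b$ becomes $-1$. The partial sums for $w'$ are therefore at
most $S_b - 1$ before index $b$, equal to $S_b - 1$ at index $b-1$, and at most
$S_b - 2$ from index $b$ on. Thus, $b-1$ is the last index at which they attain
their maximum. This recovers $b$, and hence $w$, from $w'$.
\end{proof}

\noindent
\emph{Proof of Proposition~\ref{prop:inject}}.
Let $w \in \eE(P)$ have $k$ descents. It has at least $n-3-3k$ central positions.
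Let $F$ be the set of those at which neither operation is defined. We claim that
$|F| \le r + 2k$. Let $j_1 < \cdots < j_p$ be the positions of the left-to-right
maxima of $(w_j)_{j \in F}$ and set $j_{p+1} = n$. Let $k_s$ be the number of
descents of $w$ at positions strictly between $j_s$ and $j_{s+1}$.

Suppose that $N \ge 1$ elements of $F$ lie strictly between $j_s$ and $j_{s+1}$,
and consider the numbers $d_i$ for the position $j_s$. Each such element $j$
satisfies $w_{j-1} < w_j < w_{j_s}$ and so contributes a term $d_i = 1$. Each term
$d_i = -1$ gives a descent of $w$ immediately before $u_{i+1}$. Hence, the partial
sum which ends with the contribution of the last of the $N$ elements is at least
$N - k_s$. Since the slide at $j_s$ is undefined, $N \le k_s$. Summing over $s$,
we get $|F| - p \le k$.

By~(\ref{eq:label}), the numbers $\rho(w_{j_s})$ weakly increase with $s$. Since
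the swap at $j_s$ is undefined, we have $w_{j_s} \prec w_{j_s + 1}$. Thus, if
$\rho(w_{j_s}) = \rho(w_{j_{s+1}})$, then $w_{j_s + 1} > w_{j_{s+1}}$
by~(\ref{eq:label}), and hence $k_s \ge 1$. This shows that $p \le r + k$ and
proves the claim.

As a result, at least $n-r-5k-3$ operations apply to $w$. On the other hand, a
word with $k+1$ descents results from at most two operations for each of its
descents.
\qed

\begin{proposition} \label{prop:middle}
Let $P$ have sublinear height and fix $0 < c < 1/4$. For large $n$, we have
$h_k < h_{k+1}$ whenever $n/8 \le k \le (1/2-c)n$.
\end{proposition}

\begin{proof}
We first decompose $h_P(x)$. Call two linear extensions equivalent if they differ
only in the order of the letters within the $100$-windows. By
Lemma~\ref{lem:blocks}, the descent enumerator of a class is a power of $x$ times
a product of polynomials $f(x) = \sum_\pi x^{\des(a \pi b)}$, one for each window.
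Here $a, b$ are the neighbors of the window and $\pi$ ranges over the linear
extensions of its letters.

Any two such $\pi$ are connected by a sequence of adjacent transpositions through
linear extensions, and an adjacent transposition changes the number of descents by
at most one. Thus, $f(x)$ has no internal zeros. If it is not a monomial, then it
is a sum of binomials $\alpha x^i + \alpha' x^{i+1}$ with
$1/2 \le \alpha, \alpha' \le 99!$.

The increasing ordering $\pi$ is a linear extension and has
$\des(a \pi b) \le 2$. Hence, $f(x)$ is not a monomial if some $\pi$ has at least
three descents. In any word, at most $200 + n/50$ descents are not internal to a
window, and at most $n/50$ are internal to windows with fewer than three descents.
Therefore, for large $n$, a class containing a word with at least $n/10$ descents
has at least $n/2000$ factors which are not monomials.

Expanding the products, we write $h_P(x)$ as a sum of real-rooted polynomials
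$q(x) = \sum_j q_j x^j$ with nonnegative coefficients. We view $q(x)/q(1)$ as a
probability distribution. There is an absolute constant $\beta > 0$ such that
every summand either has degree less than $n/10$, or satisfies
\begin{equation} \label{eq:beta}
\beta n \ \le \ v(s) \ \le \ n/4 \qquad \text{for $|s| \le 1$}.
\end{equation}

Passing to a subsequence, it suffices to treat indices $k$ for which $k/n$
converges to some $\xi \in [1/8, 1/2-c]$. Define $\kappa > 0$ by
$\Lambda'(-\kappa) = 1/2-c$. Choose $0 < \gamma < 1/40$ so small that
$\theta := 3\gamma/\beta$ satisfies $\theta \le 1$ and
$\theta^2 \le \kappa\gamma/8$. Let $T(y) = \sum_{j \le y} h_j$.

Define $\tau > \kappa$ by $\Lambda'(-\tau) = \xi - \gamma/2$. By
Lemma~\ref{lem:rough} and Chernoff's bound, $X/n$ converges in probability to
$\xi - \gamma/2$ under the tilt by $-\tau$. For large $n$, this tilt gives mass at
least $1/2$ to the interval $[k - 3\gamma n/4, k]$. Thus,
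\[ T(k) \ \ge \ \tfrac{1}{2} e^{\tau(k - 3\gamma n/4)} h_P(e^{-\tau}), \qquad
   T(k - \gamma n) \ \le \ e^{\tau(k - \gamma n)} h_P(e^{-\tau}), \]
and therefore
\begin{equation} \label{eq:T}
T(k - \gamma n) \ \le \ 2 e^{-\kappa\gamma n/4} \, T(k) .
\end{equation}

Consider first a summand $q(x)$ with mean $m \le k + \gamma n$. We claim that
\begin{equation} \label{eq:low}
q(1) \ \le \ 2 e^{\theta^2 n} \sum_{j \le k - \gamma n} q_j .
\end{equation}
This is trivial if the degree is less than $n/10$. Otherwise,
by~(\ref{eq:beta}), the tilt by $-\theta$ has mean in
$[m - \theta n/4, m - 3\gamma n]$ and variance at most $n/4$. For large $n$, it
gives mass at least $1/2$ to $[m - \theta n, m - 2\gamma n]$. By Jensen's
inequality, the untilted probability of each point $j$ of this interval is at
least $e^{\theta(j-m)} \ge e^{-\theta^2 n}$ times the tilted one. This
proves~(\ref{eq:low}). Let $R$ be the sum of the values $q(1)$ over all summands
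with mean at most $k + \gamma n$. By~(\ref{eq:T}) and~(\ref{eq:low}), we have
$R \le 4 e^{-\kappa\gamma n/8} \, T(k)$.

Consider now a summand with mean larger than $k + \gamma n$. It
satisfies~(\ref{eq:beta}), so its tilt by $-\gamma$ has mean at least $k+1$ for
large $n$. Lemma~\ref{lem:bern}~(a) gives $q_{j+1} \ge e^\gamma q_j$ for all
$j \le k$. Hence,
\[ q_{k+1} - q_k \ \ge \ (e^\gamma - 1)(1 - e^{-\gamma}) \sum_{j \le k} q_j
   \ \ge \ \gamma^2 \sum_{j \le k} q_j . \]
Adding over all summands, we get $h_{k+1} - h_k \ge \gamma^2 (T(k) - R) - R$,
which is positive for large $n$.
\end{proof}

\section{Adjacent comparable pairs}
\label{sec:contacts}

This section shows that, for posets of sublinear height, $X$ is asymptotically as
concentrated around its mean as it is for an antichain. The exact constant in the
exponent will be essential.

\begin{proposition} \label{prop:mgf}
Let $P$ have sublinear height. For every $\eta > 0$ there exists $s_1 > 0$ such
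that, for large $n$ and all $|s| \le s_1$,
\[ \EE \, e^{s(X - \mu)} \ \le \ 2 \exp \left( (1+\eta) \sigma^2 s^2/2 \right) . \]
\end{proposition}

Call $i \in [n-1]$ a \emph{contact} of $w$ if $w_i \prec w_{i+1}$, and let $C$ be
the number of contacts. Set $\zeta_i = 0$ if $i$ is a contact, $\zeta_i = -1$ if
it is a descent and $\zeta_i = 1$ otherwise, and let $Y = \sum_i \zeta_i$. Then,
$n - 1 - 2X = Y + C$. Interchanging incomparable adjacent letters shows that
$\EE \zeta_i = 0$. Therefore, in view of Lemma~\ref{lem:rough},
\begin{equation} \label{eq:YC}
X - \mu \ = \ -\tfrac{1}{2} (Y + C - \EE C), \qquad \EE C \ \le \ 2r .
\end{equation}
Since $\EE C$ may be much larger than $\sqrt{n}$, we have to control the
fluctuations of $C$. Let $\ell_i$ be the least $\ell \ge 1$ such that
$w_i \prec w_{i+\ell}$, with $\ell_i = \infty$ if there is none. We set
$N = \sum_{\ell_i < \infty} 1/\ell_i!$ and $N_L = |\{ i : \ell_i < L \}|$.

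\begin{lemma} \label{lem:walls}
There are absolute constants $s_0, K_0 > 0$ such that
\begin{eqnarray}
\EE \exp( s (C - \EE C) ) & \le & \exp (K_0 \, r s^2) , \label{eq:upper} \\
\EE \exp( -s (C - \EE C) - 2 s^2 N) & \le & 1 \label{eq:lower}
\end{eqnarray}
for every poset $P$ and all $0 \le s \le s_0$.
\end{lemma}

\begin{proof}
For $t \in \RR$, let $Q_t$ be the set of $y \in \RR^n_{\ge 0}$ such that
$y_q - y_p \ge t$ whenever $q$ covers $p$ in $P$, and set
\[ V(t) \ = \ \frac{1}{e(P)} \int_{Q_t} \exp(- \max_p y_p) \, dy . \]
Pr\'ekopa's theorem~\cite{Pr73} states that marginals of log-concave functions
are log-concave. Since $\{ (y,t): y \in Q_t \}$ is convex, $V(t)$ is log-concave
on $\RR$.

Fix $w \in \fS_n$. On the chamber $0 < y_{w_1} < \cdots < y_{w_n}$, the integrand
is a probability density under which $y_{w_1}$ and the spacings
$g_i = y_{w_{i+1}} - y_{w_i}$ are independent exponential variables with mean one.
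In particular, $V(0) = 1$.

Let $0 \le t \le 1$. Only chambers of linear extensions $w$ meet $Q_t$. For a
point of such a chamber to lie in $Q_t$, it is necessary that $g_i \ge t$ for
every contact $i$. It is sufficient that $g_i + \cdots + g_{i+\ell_i-1} \ge t$ for
every $i$ with $\ell_i < \infty$. Such an event has probability $e^{-t}$ if
$\ell_i = 1$, and at least $1 - t^2/\ell_i! \ge \exp(-2t^2/\ell_i!)$ otherwise.
Increasing events in independent variables are positively correlated, by Harris's
inequality~\cite{Ha60}. Hence,
\begin{equation} \label{eq:V}
\EE \exp(-tC - 2t^2 N) \ \le \ V(t) \ \le \ \EE \exp(-tC) .
\end{equation}
Thus, the right derivative of $\log V$ at zero is $-\EE C$. By concavity,
\begin{equation} \label{eq:tangent}
V(t) \ \le \ \exp(-t \, \EE C) \qquad \text{for all $t \in \RR$}.
\end{equation}
Inequality~(\ref{eq:lower}) follows from~(\ref{eq:V}) and~(\ref{eq:tangent}).

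To prove~(\ref{eq:upper}), we bound $V(-t)$ from below for $t \ge 0$. Let
$w \in \eE(P)$ and let $S$ be a set of contacts of $w$, no two of them
consecutive. Let $w^S$ be obtained from $w$ by interchanging $w_i$ and $w_{i+1}$
for all $i \in S$. The permutation $w^S$ determines $(w,S)$, since the
interchanged pairs are the only comparable pairs which it lists in the wrong
order. A point in the chamber of $w^S$ lies in $Q_{-t}$ if $g_i \le t$ for all
$i \in S$. Therefore,
\[ V(-t) \ \ge \ \EE \sum_S z^{|S|}, \qquad \text{where $z = 1 - e^{-t}$}. \]
Let $I_j$ be the sum over the sets $S$ contained in the first $j$ contacts, with
$I_{-1} = I_0 = 1$. We have $I_j \ge I_{j-1} + z I_{j-2}$ and
$I_{j-1} \le (1+z) I_{j-2}$. Hence, $I_j \ge e^{\psi(t)} I_{j-1}$, where
$\psi(t) = \log(1 + z/(1+z))$. Together with~(\ref{eq:tangent}), this gives
\[ \EE \exp(\psi(t) C) \ \le \ \exp(t \, \EE C) . \]
The function $\psi$ is smooth, with $\psi(0) = 0$ and $\psi'(0) = 1$, so its
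inverse is $s + O(s^2)$ near zero. Since $\EE C \le 2r$, this
proves~(\ref{eq:upper}).
\end{proof}

Given $L \ge 2$ and a residue $a$ modulo $L$, cut $[n]$ after every position
congruent to $a$. We call the resulting intervals the \emph{$(L,a)$-blocks}. All
but at most two of them have $L$ elements. Let $B_{L,a}$ be the number of these
blocks whose letters do not form an antichain in $P$. Each such block contains a
position $i$ with $\ell_i < L$. Conversely, each such position is the first
element of a block of this kind, for some $a$. Thus,
\begin{equation} \label{eq:BN}
\max_a B_{L,a} \ \le \ N_L \ \le \ \sum_a B_{L,a} .
\end{equation}

\begin{lemma} \label{lem:rare}
Let $P$ have sublinear height. For all $L \ge 2$ and $\delta > 0$ there exists
$c > 0$ such that $\Pr(N_L > \delta n) \le e^{-cn}$ and
$\Pr(N > \delta n) \le e^{-cn}$ for large $n$.
\end{lemma}

\begin{proof}
A poset which is not an antichain has a linear extension with a contact. Indeed,
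one can move a nonmaximal letter to the right until it reaches the first letter
above it in the poset. Condition on the sets of letters in the $(L,a)$-blocks. By
Lemma~\ref{lem:blocks}, the blocks counted by $B_{L,a}$ contain contacts
independently, each with probability at least $1/L!$. Let
$\delta' = \delta/(2L \cdot L!)$. For large $n$, it follows that
\[ \Pr(B_{L,a} > \delta n/L) \ \le \ 2 \Pr(C \ge \delta' n) \ \le \
   2 \exp(-s_0 \delta' n + O(r)) , \]
where the second inequality uses~(\ref{eq:upper}) and $\EE C \le 2r$. The
statement for $N_L$ follows from~(\ref{eq:BN}). The statement for $N$ follows from
it, since $N \le N_{L'} + n/L'$ for every $L'$.
\end{proof}

\noindent
\emph{Proof of Proposition~\ref{prop:mgf}}.
Fix $\delta > 0$. We will show that
\begin{eqnarray}
\EE \, e^{s(C - \EE C)} & \le & 2 \exp( \delta^2 n s^2 ) , \label{eq:Cmgf} \\
\EE \, e^{sY} & \le & 2 \exp( (1+\delta) n s^2/6 ) \label{eq:Ymgf}
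\end{eqnarray}
for large $n$ and all $s$ in a neighborhood of zero which does not depend on $n$.

For $s \ge 0$, inequality~(\ref{eq:Cmgf}) follows from~(\ref{eq:upper}). Let
$s < 0$. By~(\ref{eq:lower}), the event $N \le \delta^2 n/2$ contributes at most
$\exp(\delta^2 n s^2)$ to the expectation. By Lemma~\ref{lem:rare}, its complement
contributes at most $e^{|s|n - cn}$, which is at most 1 for $|s| \le c$.

For~(\ref{eq:Ymgf}), let $Y_a$ be the sum of the $\zeta_i$ with $i$ not congruent
to $a$ modulo $L$. Then $\sum_a Y_a = (L-1) Y$. By convexity, $\EE e^{sY}$ is at
most the average over $a$ of $\EE e^{s' Y_a}$, where $s' = sL/(L-1)$.

Condition on the sets of letters in the $(L,a)$-blocks; this determines
$B_{L,a}$. Then $Y_a$ is a sum of independent variables $Z$, one for each block,
with $\EE Z = 0$ and $|Z| \le L$. Each satisfies
\[ \EE e^{s'Z} \ \le \ \exp \left( e^{|s'|L} s'^2 \, \EE Z^2/2 \right) . \]
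For a block whose letters form an $L$-element antichain we have
$\EE Z^2 = (L+1)/3$, because the number of descents on $\fS_L$ has variance
$(L+1)/12$. For any block, $\EE Z^2 \le L^2$. On the event $B_{L,a} \le n/L^3$,
the conditional expectation of $e^{s'Y_a}$ is therefore at most
\[ \exp \left( e^{|s'|L} \, \frac{s'^2}{2}
   \left( \frac{(L+1)n}{3L} + \frac{n}{L} + 2L^2 \right) \right) . \]
This is at most $\exp((1+\delta)ns^2/6)$ if we first fix $L$ large enough and then
take $|s|$ small and $n$ large. By~(\ref{eq:BN}) and Lemma~\ref{lem:rare}, the
complementary event contributes at most $e^{|s'|n - cn}$, which is at most 1 for
small $|s|$. This proves~(\ref{eq:Ymgf}).

H\"older's inequality, with exponents $1+\delta$ and $(1+\delta)/\delta$, now gives
\[ \EE \, e^{s(Y + C - \EE C)} \ \le \ 2 \exp \left(
   \left( (1+\delta)^2 + 6\delta(1+\delta) \right) n s^2/6 \right) . \]
We replace $s$ by $-s/2$, apply~(\ref{eq:YC}) and choose $\delta$ small in terms
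of $\eta$.
\qed

\section{Real-rooted summands}
\label{sec:summands}

This section proves Theorems~\ref{thm:mainA} and~\ref{thm:mainB}. Fix $L \ge 3$.
Call an $L$-window \emph{free} for $w \in \eE(P)$ if its letters form an antichain
in $P$. Equivalently, the part of the maximal chain of $J(P)$ which corresponds to
the window spans a Boolean interval. The \emph{class} of $w$ will now mean the set
of words obtained from $w$ by permuting the letters within each free window.

The classes partition $\eE(P)$. The descent enumerator of a class is a power of
$x$ times a product of polynomials of the kind in Lemma~\ref{lem:ends}, so it is
real-rooted. Let $M$ and $v$ be the mean and the variance of the number of
descents on the class of $w$. These are random variables, determined by the class.

\begin{proposition} \label{prop:classes}
Let $P$ have sublinear height and let $0 < \eta \le 1/2$. There exist $L$ and
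$c > 0$ such that the following hold for large $n$.
\begin{itemize}
\item[(a)]
We have $v \le (1+\eta)\sigma^2$ for every class, and
$\Pr(v < (1-\eta)\sigma^2) \le e^{-cn}$.
\item[(b)]
For $0 \le u \le cn$, we have
$\Pr(|M - \mu| \ge u) \le 5 \exp(-u^2/(6\eta\sigma^2))$.
\end{itemize}
\end{proposition}

We call a class \emph{regular} if $v \ge (1-\eta)\sigma^2$.

\begin{proof}
The number of descents inside a free window has variance $L/12$. The number of
descents formed with its two neighbors lies in $[0,2]$, so its standard deviation
is at most one. Hence, each free window contributes between
$(\sqrt{L/12}-1)^2$ and $(\sqrt{L/12}+1)^2$ to $v$, for $L \ge 12$. Fix $L$ so
that these numbers lie between $(1-\eta/2)L/12$ and $(1+\eta/2)L/12$. There are
$\lfloor n/L \rfloor - 1$ windows, and at most $N_L$ of them are not free. Part
(a), with some constant $c_0$ in place of $c$, follows from Lemma~\ref{lem:rare}
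with $\delta = \eta/(4L)$.

Let $s_1 \le \eta$ be as in Proposition~\ref{prop:mgf} and let $|s| \le s_1$. By
Lemma~\ref{lem:bern}~(b), the average of $e^{sX}$ over a regular class is at least
$\exp(sM + (1-2\eta)\sigma^2 s^2/2)$. Comparing with Proposition~\ref{prop:mgf},
we get
\[ \EE \left( e^{s(M-\mu)} \, \mathbf{1}_{\rm regular} \right) \ \le \
   2 \exp(3\eta\sigma^2 s^2/2) . \]
Markov's inequality, with $s = \pm u/(3\eta\sigma^2)$, now gives
\[ \Pr(|M - \mu| \ge u) \ \le \ 4 \exp(-u^2/(6\eta\sigma^2)) + e^{-c_0 n} \]
for $0 \le u \le \eta s_1 n/4$. It remains to choose $c \le \min(c_0, \eta s_1/4)$
so that $2c^2/\eta \le c_0$.
\end{proof}

\noindent
\emph{Proof of Theorem~\ref{thm:mainB}}.
On a regular class, $X$ is distributed as a sum of independent Bernoulli
variables, with variance between $(1-\eta)\sigma^2$ and $(1+\eta)\sigma^2$. By the
Berry--Esseen theorem, $(X-M)/\sqrt{v}$ is asymptotically standard normal,
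uniformly over such classes. By Proposition~\ref{prop:classes}, the class is
regular with probability $1 - o(1)$, and $|M - \mu| \le \eta^{1/4} \sigma$ with
probability at least $1 - 5\exp(-1/(6\sqrt{\eta}))$. Since $\eta$ is arbitrary,
$(X-\mu)/\sigma$ converges in distribution to a standard normal variable. Thus,
\[ \chi(z) \ := \ \EE \, e^{iz(X-\mu)/\sigma} \ \to \ e^{-z^2/2} \]
for every $z \in \RR$. Taking $\eta = 1/2$ and using Lemma~\ref{lem:bern}~(c), we
also get
\[ |\chi(z)| \ \le \ e^{-z^2/\pi^2} + e^{-cn} \qquad \text{for $|z| \le \pi\sigma$}. \]

Let $p_k = h_k/e(P)$ and $y = (k-\mu)/\sigma$, and write
$\Delta p_k = p_{k+1} - p_k$. By Fourier inversion,
\[ \sigma^{m+1} \Delta^m p_k \ = \ \frac{1}{2\pi} \int_{-\pi\sigma}^{\pi\sigma}
   \left( \sigma (e^{-iz/\sigma} - 1) \right)^m e^{-izy} \chi(z) \, dz . \]
The first factor of the integrand is bounded by $|z|^m$ and converges to
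$(-iz)^m$. The term $e^{-cn}$ in the bound for $\chi$ contributes $o(1)$ to the
integral. By dominated convergence,
\[ \sigma^{m+1} \Delta^m p_k \ = \ \varphi^{(m)}(y) + o(1) \]
for $m \in \{0,1,2\}$, uniformly in $k$. The case $m=0$ is part (a). Part (b)
follows from
\[ p_k^2 - p_{k-1} p_{k+1} \ = \ \Delta p_{k-1} \, \Delta p_k - p_k \, \Delta^2 p_{k-1}
   \ = \ \sigma^{-4} \left( \varphi(y)^2 + o(1) \right) , \]
where we have used the identity $(\varphi')^2 - \varphi \varphi'' = \varphi^2$.
\qed

\medskip
The next statement closes the gap between the range of
Proposition~\ref{prop:middle} and that of Theorem~\ref{thm:mainB}. There the
coefficients are very small, and one must show that the summands which move in the
wrong direction have even smaller total weight.

\begin{proposition} \label{prop:moderate}
Let $P$ have sublinear height. There exists $c_1 > 0$ such that, for large $n$,
\begin{itemize}
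\item[(a)]
$h_{j-1} < h_j$ for $\mu - c_1 n \le j \le \mu - 2\sigma$, and
\item[(b)]
$h_j > h_{j+1}$ for $\mu + 2\sigma \le j \le \mu + c_1 n$.
\end{itemize}
\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop:classes} with $\eta = 1/100$ and choose
$c_1 \le \min(c, 1/100)$ so that $156 c_1^2 \le c/2$. To prove (a), set
$u = \mu - j$. Let $q_k$ be the proportion of words with $k$ descents in the class
of $w$, so that $(h_j - h_{j-1})/e(P) = \EE (q_j - q_{j-1})$.

Consider first a regular class with $|M - \mu| \le \sigma$. Such classes have
total probability at least $1/2$. We have $u/2 \le M - j \le 3u/2$. By
Lemma~\ref{lem:bern}~(b), for $|s| \le 1$ the tilt of the class by $s$ has
variance between $\sigma^2/(2e)$ and $3e\sigma^2/2$. Since $3eu/\sigma^2 \le 1$,
there exists $\theta$ with
\[ \frac{u}{3e\sigma^2} \ \le \ \theta \ \le \ \frac{3eu}{\sigma^2} \]
such that the tilt by $-\theta$ has mean exactly $j$. By
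Lemma~\ref{lem:bern}~(a), $j$ is a mode of this tilt.

This has two consequences. First, $q_{j-1} \le e^{-\theta} q_j$. Second, by
Chebyshev's inequality, the tilted probability of $j$ is at least $1/(12\sigma)$
for large $n$. Undoing the tilt and applying Jensen's inequality, we find that
\[ q_j \ \ge \ \frac{e^{-\theta(M-j)}}{12\sigma} \ \ge \
   \frac{e^{-13u^2/\sigma^2}}{12\sigma} . \]
Since $u \ge 2\sigma$, we have $1 - e^{-\theta} \ge \theta/2 \ge 1/(9\sigma)$.
Hence,
\[ q_j - q_{j-1} \ \ge \ \frac{e^{-13u^2/\sigma^2}}{108 \, \sigma^2} . \]

By Lemma~\ref{lem:bern}~(a), a regular class can have $q_j < q_{j-1}$ only if
$M < j$. By Proposition~\ref{prop:classes}~(b), this has probability at most
$5e^{-16u^2/\sigma^2}$. For such a class,
$q_{j-1} - q_j \le 1/v \le 2/\sigma^2$ by Lemma~\ref{lem:bern}~(c). The classes
which are not regular have total probability at most $e^{-cn}$. Altogether,
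\[ \frac{h_j - h_{j-1}}{e(P)} \ \ge \ \frac{e^{-13u^2/\sigma^2}}{\sigma^2}
   \left( \frac{1}{216} - 10 \, e^{-3u^2/\sigma^2} \right) - e^{-cn} . \]
The quantity in parentheses is at least $1/216 - 10e^{-12} > 0$. Moreover,
$13u^2/\sigma^2 \le 156 c_1^2 n \le cn/2$. Thus, the right-hand side is positive
for large $n$. Part (b) is proved in the same way, with $u = j - \mu$ and a tilt
by $+\theta$.
\end{proof}

\noindent
\emph{Proof of Theorem~\ref{thm:mainA}}.
Suppose that no such $\varepsilon$ exists. Then there is a sequence of posets with
$r/n \to 0$, and hence with $n \to \infty$, none of which has a unimodal
$P$-Eulerian polynomial. By Lemma~\ref{lem:rough}, $\mu = n/2 + o(n)$. Let $c_1$
be as in Proposition~\ref{prop:moderate} and let $n$ be large.

Proposition~\ref{prop:inject} gives $h_k \le h_{k+1}$ for $k \le n/8$.
Proposition~\ref{prop:middle} extends this to $k \le (1 - c_1)n/2$, and
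Proposition~\ref{prop:moderate}~(a) extends it to $k + 1 \le \mu - 2\sigma$.
Proposition~\ref{prop:moderate}~(b) and Theorem~\ref{thm:right} give
$h_k \ge h_{k+1}$ for all $k \ge \mu + 2\sigma$. By Theorem~\ref{thm:mainB}, the
coefficients $h_k$ with $|k - \mu| \le 3\sigma$ form a positive log-concave
sequence, and hence a unimodal one. Therefore, $h_P(x)$ is unimodal, which is a
contradiction.
\qed

\section{An application to products of posets}
\label{sec:appl}

This section records some consequences of the fact that $\varepsilon$ does not
depend on the poset. For a finite distributive lattice $\lL = J(P)$, we write
$h_\lL(x) = h_P(x)$. As in~\cite{AK23}, the pyramid $\Pyr(\lL)$ is the product of
$\lL$ with a two-element chain.

\begin{corollary} \label{cor:products}
There exists an absolute constant $m_0$ with the following properties.
\begin{itemize}
\item[(a)]
The polynomial $h_{\lL^m}(x)$ is unimodal for every finite distributive lattice
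$\lL$ and every $m \ge m_0$.
\item[(b)]
The polynomial $h_{P \times Q}(x)$ is unimodal for any two finite posets $P$ and
$Q$ with at least $m_0$ elements each.
\item[(c)]
If $P$ has height $r$, then the $m$-fold pyramid over $J(P)$ has a unimodal
$h$-polynomial for every $m \ge m_0 r$.
\end{itemize}
\end{corollary}

\begin{proof}
Take $m_0 \ge 2/\varepsilon$. The lattice $J(P)^m$ corresponds to the disjoint
union of $m$ copies of $P$, which has $m|P|$ elements and height at most $|P|$.
The poset $P \times Q$ has height at most $|P| + |Q| \le \varepsilon |P| |Q|$. The
$m$-fold pyramid over $J(P)$ corresponds to $P$ with $m$ isolated elements added.
Theorem~\ref{thm:mainA} applies in each case.
\end{proof}

Placing a chain above all elements of $P$ does not change $h_P(x)$. Hence, for any
$\delta > 0$, the case $r \ge (1-\delta)n$ of Conjecture~\ref{conj:main} is
equivalent to the whole conjecture. The following intermediate problems remain
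open.

\begin{question}
Given $\delta > 0$, is $h_P(x)$ unimodal for all sufficiently large posets of
height at most $(1-\delta)n$?
\end{question}

\begin{question}
Does Theorem~\ref{thm:mainA} hold with log-concavity in place of unimodality? Does
it hold for labelings which are not natural?
\end{question}

\end{document}
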